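\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Ny}{\mathcal N}
\newcommand{\ex}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{OQ}[theorem]{Open Question}

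\begin{document}
\title[Best constants in KMS-inequalities]{Best constants in incompatible Korn-Maxwell-Sobolev inequalities in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every linear map $\A$, every $n\ge2$ and every $1\le p<n$ we identify the infimum of each of the two constants in
\[
\norm{P}_{L^{p^*}(\R^n)}\le a\norm{\A[P]}_{L^{p^*}(\R^n)}+b\norm{\Curl P}_{L^p(\R^n)}.
\]
For $b$ it is the Sobolev constant of $\ker\A$-valued fields. For $a$ it is the Korn constant of $\R^n$, unless $(p,n)=(1,2)$, where it is that of a half-plane. If $\ker\A$ is a line, or if the incompatibility is measured by a Nye tensor, we compute the best $b$ and prove that the inequality holds with this very constant. The main step is a sharp form of a theorem of Bourgain and Brezis: each $f\in L^n(\R^n)$ is the divergence of a field $Y$ with $DY\in L^n$ and $\norm{Y}_{L^\infty}\le n^{-1}\omega_n^{-1/n}\norm{f}_{L^n}$.
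\end{abstract}
\maketitle

\section{Introduction}
Korn's inequality is the basic coercivity estimate of linear elasticity. On the whole space it gives
\[
\norm{Du}_{L^2(\R^n)}\le\sqrt2\,\norm{\sym Du}_{L^2(\R^n)},\qquad u\in C_c^\infty(\R^n;\R^n),
\]
and $\sqrt2$ cannot be lowered; see \textsc{Lewicka \& M\"uller} \cite{LM} for this and related best constants. In models of plasticity the gradient is replaced by a matrix field $P$ whose curl, the dislocation density, need not vanish. Coercivity then rests on the \emph{Korn-Maxwell-Sobolev (KMS) inequalities}
\begin{equation}\label{KMS}
\norm{P}_{L^{p^*}(\R^n)}\le a\norm{\A[P]}_{L^{p^*}(\R^n)}+b\norm{\Curl P}_{L^p(\R^n)},\qquad P\in C_c^\infty(\R^n;\R^{m\times n}).
\end{equation}
Here $n\ge2$, $1\le p<n$, $p^*=\frac{np}{n-p}$, and the \emph{part map} $\A\colon\R^{m\times n}\to\R^N$ is linear.

For $\A=\sym$ and $p=1$, estimates of this kind are due to \textsc{Garroni, Leoni \& Ponsiglione} \cite{GLP} in the plane, and to \textsc{Conti \& Garroni} \cite{CG} and \textsc{Gmeineder \& Spector} \cite{GS} in higher dimensions. \textsc{Gmeineder, Lewintan \& Neff} \cite[Thms.~2.1 and 2.3]{GLN} classified the part maps for which \eqref{KMS} holds with \emph{some} constants. The operator $u\mapsto\A[Du]$ has to be elliptic if $(p,n)\ne(1,2)$, and $\mathbb C$-elliptic if $(p,n)=(1,2)$ and $m=2$. The classification has since been extended to general differential operators in place of $\Curl$ \cite{GLN2}, including the case $p=1$ by \textsc{Gmeineder, Lewintan \& Van Schaftingen} \cite{GLV}, and to constant rank operators \cite{LS}.

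These results are qualitative. For $p=1$ they use estimates of \textsc{Bourgain \& Brezis} \cite{BB1,BB2} with unspecified constants. The present paper determines how small $a$ and $b$ can be, in the full range of \cite{GLN}. The hardest point is to reach the limiting value of $b$ while keeping $a$ finite. For this we prove the Bourgain-Brezis theorem for the divergence with the isoperimetric constant.

\section{Main results}
Throughout, $q=p^*$, $V=\ker\A$, and $\norm{\cdot}_s$ is the norm of $L^s(\R^n)$. Finite-dimensional spaces carry Euclidean norms, and $\Curl P$ has the components $\partial_iP_{kj}-\partial_jP_{ki}$ with $i<j$. We call $(a,b)\in[0,\infty)^2$ \emph{admissible} if \eqref{KMS} holds. Let $a_*$ and $b_*$ be the infima of $a$ and of $b$ over all admissible pairs. We say that $b_*$ is \emph{attained} if $(a,b_*)$ is admissible for some $a$.

\subsection{The constant in front of the incompatibility}
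Let $S_{n,p}$ be the best constant in the scalar inequality $\norm{u}_q\le S_{n,p}\norm{\nabla u}_p$. For $p>1$ it was computed by \textsc{Aubin} \cite{Au} and \textsc{Talenti} \cite{Ta}, and $S_{n,1}=n^{-1}\omega_n^{-1/n}$, where $\omega_n$ is the volume of the unit ball. Let $S_p(\A)$ be the best constant in
\[
\norm{w}_q\le S_p(\A)\norm{\Curl w}_p,\qquad w\in C_c^\infty(\R^n;V).
\]

\begin{theorem}[The best constant $b$]\label{thm:b}
Let $1\le p<n$, and suppose that an admissible pair exists. Then
\[
b_*=S_p(\A).
\]
This value is attained if $p=2$ or $\dim V\le1$. If $V=\R X$ with $X\neq0$, it equals
\begin{equation}\label{line}
b_*=|X|\,\det\big(|X|^2\mathrm{Id}-X^\top X\big)^{-\frac1{2n}}\,S_{n,p}.
\end{equation}
\end{theorem}

For $m=n=2$ and $p=1$, admissible pairs exist only if $\dim V\le1$ \cite[Thm.~2.3]{GLN}. In that setting $b_*$ is therefore always attained, and \eqref{line} reads $b_*=|X|/\sqrt{4\pi|\det X|}$.

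For larger kernels we measure the incompatibility as in dislocation theory. A \emph{Nye map} for $\A$ is a linear map $\Ny$ with values in $V\otimes\R^n$ such that $\Ny[\Curl w]=Dw$ for all smooth $w\colon\R^n\to V$.

\begin{theorem}[KMS-inequalities with the Sobolev constant]\label{thm:nye}
Let $1\le p<n$ and $V\ne\{0\}$, and let $\Ny$ be a Nye map for $\A$. There is $a<\infty$ such that
\[
\norm{P}_q\le a\norm{\A[P]}_q+S_{n,p}\norm{\Ny[\Curl P]}_p\qquad\text{for all }P\in C_c^\infty(\R^n;\R^{m\times n}).
\]
For no value of $a$ can $S_{n,p}$ be lowered.
\end{theorem}

\begin{example}\label{ex}
For $\A=\dev$, Theorem \ref{thm:b} gives the attained constant $b_*=\sqrt{n/(n-1)}\,S_{n,p}$.

For $\A=\sym$, put $\alpha_{ijk}=\partial_iP_{kj}-\partial_jP_{ki}$ for all $i,j,k$. If $P$ is skew-symmetric, then $\partial_iP_{jk}=\frac12(\alpha_{jki}-\alpha_{ijk}-\alpha_{kij})$. The right-hand side defines a Nye map, and for arbitrary $P$
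\[
|\Ny[\Curl P]|^2=2|\Curl P|^2-\tfrac1{12}\sum_{i,j,k}(\alpha_{ijk}+\alpha_{jki}+\alpha_{kij})^2.
\]
Thus $b=\sqrt2S_{n,p}$ is possible in every dimension, and it is best for $n=2$. For $n=3$ we obtain, with Nye's curvature tensor and with the best last constant,
\[
\norm{P}_q\le a\norm{\sym P}_q+\sqrt2\,S_{3,p}\,\norm{(\Curl P)^\top-\tfrac12\tr(\Curl P)\,\mathrm{Id}}_p .
\]
\end{example}

Both theorems rely on the fact that the sharp Sobolev inequality survives a perturbation of the gradient in $\dot W^{-1,q}$, with an error that is linear in the perturbation. We write $(\Div G)_{ki}=\sum_l\partial_lG_{kil}$.

\begin{theorem}[Sharp Bourgain-Brezis estimates]\label{thm:BB}
Let $1\le p<n$ and $d\in\mathbb N$. There is $c=c(n,p,d)$ such that the following hold.
\begin{enumerate}
\item[(a)] For all $w\in C_c^\infty(\R^n;\R^d)$ and $G\in C_c^\infty(\R^n;\R^{d\times n\times n})$,
\begin{equation}\label{BB}
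\norm{w}_q\le S_{n,p}\norm{Dw-\Div G}_p+c\norm{G}_q .
\end{equation}
\item[(b)] For every $f\in L^{q'}(\R^n)$ there is a vector field $Y$ with
\[
\dv Y=f,\qquad\norm{Y}_{p'}\le S_{n,p}\norm{f}_{q'},\qquad\norm{DY}_{q'}\le c\norm{f}_{q'}.
\]
\end{enumerate}
\end{theorem}

For $p=1$ we have $q'=n$ and $p'=\infty$. With an unspecified constant in place of $S_{n,1}$, (b) is then the theorem of \cite{BB1,BB2}. By duality, $S_{n,p}$ cannot be lowered even if the bound on $DY$ is dropped.

\subsection{The constant in front of the part map}
For open $\Omega\subset\R^n$, let $K_q(\Omega)\in(0,\infty]$ be the best constant in
\[
\norm{Du}_{L^q(\Omega)}\le K_q(\Omega)\norm{\A[Du]}_{L^q(\Omega)},\qquad u\in C_c^\infty(\R^n;\R^m).
\]
No condition is imposed on $\partial\Omega$. Put $\mathbb H=\R\times(0,\infty)$.

\begin{theorem}[The best constant $a$]\label{thm:a}
Let $\A$ be any part map and $0\le a<\infty$.
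\begin{enumerate}
\item[(a)] If $(p,n)\ne(1,2)$, then $(a,b)$ is admissible for some $b$ if and only if $a\ge K_q(\R^n)$.
\item[(b)] If $(p,n)=(1,2)$, then $(a,b)$ is admissible for some $b$ if and only if $a\ge K_2(\mathbb H)$.
\item[(c)] If $(p,n)=(1,2)$ and $\A=\sym$, then $(a,b)$ is admissible if and only if $a\ge2$ and $b\ge(2\pi)^{-1/2}$.
\end{enumerate}
\end{theorem}

Part (a) only records what the proof in \cite{GLN} yields, and the new point is the half-plane in (b). It is classical that $K_q(\R^n)<\infty$ means ellipticity and that $K_2(\mathbb H)<\infty$ means $\mathbb C$-ellipticity. The classification in \cite{GLN} is thus the finiteness statement contained in Theorem \ref{thm:a}.

\begin{remark}
The following earlier results and ideas are used or are closely related.
\begin{itemize}
\item[(i)] Asking for the two constants separately follows the $AB$-program for Sobolev inequalities on manifolds \cite{DH}.
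\item[(ii)] For $p=2$, \eqref{BB} follows by orthogonal projection. For $(p,n)=(1,2)$ it can be deduced from an inequality of \textsc{Maz'ya} \cite[Thm.~3]{Ma}. The bounded kernels of Section \ref{sec:a} go back to \cite{BB1,Ma}; see \cite{Ar} for recent developments. The matrix $L_t$ in that section is an analogue of a Barnett-Lothe tensor, whose link with half-space problems is known from surface wave theory \cite{BL}.
\item[(iii)] For $p=1$ we start from the transport proof of the isoperimetric inequality, see \cite{CNV}. \textsc{Serre} \cite{Se} extended that proof to positive semidefinite symmetric tensors, whereas $G$ in \eqref{BB} is arbitrary. We regularise the transport potential as \textsc{Lasry \& Lions} do \cite{LL}. For calibrations and their excess in isoperimetric stability, compare \cite{HL}.
\item[(iv)] Lemma \ref{lem:cones} is of the type of Maz'ya's $\Phi$-inequalities, proved by \textsc{Stolyarov} \cite{St} and applied to Bourgain-Brezis estimates in \cite{Dai}. We give a direct proof.
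\item[(v)] For $p>1$ we follow the scheme of \textsc{Bianchi \& Egnell} \cite{BE}, using the spectral gap and the choice of extremal of \textsc{Figalli \& Zhang} \cite{FZ}.
\end{itemize}
\end{remark}

\subsection{Organisation of the paper}
Section \ref{sec:pre} contains compactness lemmas and potential estimates. Theorem \ref{thm:a} is proved in Section \ref{sec:a}. Sections \ref{sec:one} and \ref{sec:p} establish \eqref{BB} for $p=1$ and $p>1$. Section \ref{sec:end} deduces the other statements and says what remains open.

\section{Preliminaries}\label{sec:pre}
\subsection{General notation}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$ and $\hat x=x/|x|$. The unitary Fourier transform is $\F$, and $c$ may change from line to line. For a unit vector $\nu$, let $C_\nu$ be the open cone of vectors that make an angle less than $\pi/6$ with $\nu$. Finitely many such cones cover $\R^n\setminus\{0\}$, and
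\begin{equation}\label{cone}
x,z\in C_\nu,\quad y=x+sz,\quad s>0\qquad\Longrightarrow\qquad|y|\ge|x|,\quad\hat y\cdot\hat z\ge\tfrac12 .
\end{equation}

\subsection{Compactness for differential operators}
In this subsection $\Curl$ is replaced by any homogeneous first order operator $\B$ with constant coefficients whose symbol $\B[\xi]$ is injective on $V=\ker\A$ for all $\xi\ne0$. Admissible pairs, $b_*$ and $S_p(\A)$ are defined as before. For $\B=\Curl$ the assumption says that $V$ contains no rank-one matrix. This is ellipticity, so it holds whenever an admissible pair exists \cite{GLN}.

By cut-off and mollification, the inequalities extend to all $P\in L^q$ with $\B P\in L^p$. If $p=1$, then $\B P$ may be a finite measure. Indeed, for a standard cut-off $\chi_R$ at scale $R$,
\begin{equation}\label{cut}
\norm{\,|\nabla\chi_R|P}_p\le c\norm{P}_{L^q(B_{2R}\setminus B_R)}\to0\qquad\text{as }R\to\infty\text{ or }R\to0 .
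\end{equation}

Let $\Gamma$ be the convolution kernel whose symbol is the Moore-Penrose inverse of $\mathrm i\B[\xi]|_V$. It is homogeneous of degree $1-n$ and smooth away from $0$. Split $P\in C_c^\infty$ as $P=w+Q$ with $w\in V$ and $Q\perp V$. Then $|Q|\le c|\A[P]|$ and $P-\Gamma*\B P=Q-\Gamma*\B Q$. Mikhlin's theorem gives
\begin{equation}\label{split}
\norm{P-\Gamma*\B P}_q\le c\norm{\A[P]}_q .
\end{equation}

\begin{lemma}\label{lem:loc}
Let $P_j\in C_c^\infty$ be bounded in $L^1_{\rm loc}$, let $\B P_j$ be bounded in $L^s$ for some $1\le s<n$, and let $\norm{\A[P_j]}_q\to0$. Then $(P_j)$ is precompact in $L^1_{\rm loc}$.
\end{lemma}
\begin{proof}
For $1<r<\frac n{n-1}$ we have $\norm{\Gamma(\cdot+z)-\Gamma}_r\le c|z|^{1-n+n/r}$. By Young's inequality and the Kolmogorov-Riesz criterion, $(\Gamma*\B P_j)$ is precompact in $L^1_{\rm loc}$. Now use \eqref{split}.
\end{proof}

\begin{lemma}\label{lem:cc}
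Suppose that an admissible pair exists. Then $b_*=S_p(\A)$. Moreover, let $b_*>0$ and let $P_j\in C_c^\infty$ satisfy
\begin{equation}\label{seq}
\norm{P_j}_q=1,\qquad\norm{\A[P_j]}_q\to0,\qquad\limsup_jb_*\norm{\B P_j}_p\le1 .
\end{equation}
After translations and norm-preserving dilations, a subsequence converges in $L^q$ to a $V$-valued field $P$ with $b_*\norm{\B P}_p\le1=\norm{P}_q$.
\end{lemma}
\begin{proof}
We prove the second claim by the method of \textsc{Lions} \cite{Li}. Normalise so that
\[
\int_{B_1}|P_j|^q=\sup_x\int_{B_1(x)}|P_j|^q=\tfrac12 .
\]
By Lemma \ref{lem:loc} we may assume that $P_j\to P$ a.e.\ and in $L^p_{\rm loc}$, with $P$ taking values in $V$. We may also assume that $|P_j|^q$, $|P_j-P|^q$, $|\B P_j|^p$ and $|\B(P_j-P)|^p$ converge weakly to measures $\nu,\tilde\nu,\sigma,\tilde\sigma$ on $\R^n\cup\{\infty\}$. For $\chi\in C_c^\infty+\R$, apply the admissible inequalities to $\chi(P_j-P)$ and to $\chi P_j$. Letting $j\to\infty$ and then $b\downarrow b_*$ gives
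\[
\norm{\chi}_{L^q(\tilde\nu)}\le b_*\norm{\chi}_{L^p(\tilde\sigma)},\qquad
\norm{\chi}_{L^q(\nu)}\le b_*\norm{\chi}_{L^p(\sigma)}+c\norm{\,|\nabla\chi|P}_p .
\]
By the first inequality and \cite[Lem.~1.2]{Li}, $\tilde\nu$ is purely atomic. The Brezis-Lieb lemma then gives $\nu=|P|^q\,dx+\sum_i\nu_i\delta_{x_i}$, where $x_i=\infty$ is allowed. The second inequality and \eqref{cut} give $\nu_i^{p/q}\le b_*^p\sigma(\{x_i\})$.

Next, $\norm{P}_q\le b_*\norm{\B P}_p$ and $\sigma\ge|\B P|^p$. The measure $|\B P|^p$ has no atoms; for $p=1$ this follows by testing $\B P$ with cut-offs and using \eqref{cut}. Hence
\[
(\norm{P}_q^q)^{p/q}+\sum_i\nu_i^{p/q}\le1=\norm{P}_q^q+\sum_i\nu_i .
\]
Since $p<q$, only one term on the right is non-zero. The normalisation gives $\nu_i\le\frac12$. Thus $\norm{P}_q=1$, and $P_j\to P$ in $L^q$.

Clearly $S_p(\A)\le b_*$. If $b_*>0$, the pairs $(j,(1-\frac1j)b_*)$ are not admissible, which yields a sequence with \eqref{seq}. Its limit shows that $S_p(\A)\ge b_*$.
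\end{proof}

\subsection{Potential bounds}
For $\Sigma\subset\mathbb S^{n-1}$ and $h\ge0$ put $I_\Sigma h(x)=\int_{\{\hat y\in\Sigma\}}h(x+y)|y|^{1-n}\,dy$.

\begin{lemma}\label{lem:cones}
Let $q=\frac n{n-1}$, and let $\Sigma_1,\Sigma_2$ be closed and disjoint. Then $\norm{\min_iI_{\Sigma_i}h}_q\le c\norm{h}_1$.
\end{lemma}
\begin{proof}
Let $0<\norm{h}_1<\infty$. Let $2\delta$ be the angular distance of the two sets, and let $\Sigma_i'$ consist of the directions at distance at least $\delta$ from $\Sigma_i$. The function $I=I_{\mathbb S^{n-1}}h$ satisfies $I\le I_{\Sigma_1'}h+I_{\Sigma_2'}h$, so that
\[
(\min_iI_{\Sigma_i}h)^q\le I^{q-2}\sum_iI_{\Sigma_i}h\;I_{\Sigma_i'}h .
\]
The integral of the right-hand side is at most
\[
2\iint h(y)h(y')\int_{\{\angle(y-x,\,y'-x)\ge\delta\}}|x-y|^{1-n}|x-y'|^{1-n}I(x)^{q-2}\,dx\,dy'\,dy .
\]
Put $r=|y-y'|$ and $m_y(r)=\int_{B_r(y)}h$. The angle condition forces $|x-y|\le r/\sin\delta$, and so $I(x)\ge c^{-1}r^{1-n}m_y(r)$. As $q\le2$ and $(1-n)(q-2)=n-2$, the inner integral is at most $c\,m_y(r)^{q-2}$. Finally,
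\[
\int m_y(|y-y'|)^{q-2}h(y')\,dy'=\frac{\norm{h}_1^{q-1}}{q-1}.\qedhere
\]
\end{proof}

Let $w,G$ be as in Theorem \ref{thm:BB} and put $\mu=Dw-\Div G$. Let $\rho\in C_c^\infty(\R^n\setminus\{0\})$ be a probability density, and let $0<R\le\infty$. Integration along segments gives
\begin{equation}\label{rep}
w(x)-\int w(x+Rz)\rho(z)\,dz=-\int\!\!\int_0^R\mu(x+sz)z\,ds\,\rho(z)\,dz+r(x),\qquad\norm{r}_q\le c\norm{G}_q .
\end{equation}
The average on the left is read as $0$ if $R=\infty$, and $c$ does not depend on $R$. Indeed, for finite $R$ the map $G\mapsto r$ is a multiplier with entries $\xi_l\int_0^R\sigma_i(s\xi)\,ds$, where the $\sigma_i$ are Schwartz functions. These satisfy Mikhlin's condition uniformly in $R$, and Fatou's lemma covers $R=\infty$. In polar coordinates,
\begin{equation}\label{polar}
\int\!\!\int_0^\infty h(x+sz)|z|\,ds\,\rho(z)\,dz\le c\,I_\Sigma h(x),\qquad\Sigma=\{\hat z:z\in\operatorname{spt}\rho\}.
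\end{equation}

\begin{lemma}[One-sided estimate]\label{lem:dir}
Let $p=1$, and let $Z\subset\R^n$ be open and non-empty. There are probability densities $\rho_1,\rho_2\in C_c^\infty(Z\setminus\{0\})$ and $c=c(Z,d)$ with the following property. Let $\Psi\colon\R^d\to\R$ be convex and positively $1$-homogeneous with $|\Psi|\le2|\cdot|$. Let $\Omega\subset\R^n$ be measurable, $0<R\le\infty$ and $h\ge0$, and suppose that
\[
\Psi(-\mu(y)\hat z)\le h(y)\qquad\text{whenever }y=x+sz,\ x\in\Omega,\ z\in Z\setminus\{0\},\ 0<s<R .
\]
Then the averages $w^{(i)}(x)=\int w(x+Rz)\rho_i(z)\,dz$ satisfy
\[
\big\|\big(\min_i\Psi(w-w^{(i)})\big)_+\big\|_{L^q(\Omega)}\le c\,(\norm{h}_1+\norm{G}_q).
\]
\end{lemma}
\begin{proof}
Choose $\rho_1,\rho_2$ so that the sets $\Sigma_1,\Sigma_2$ in \eqref{polar} are disjoint. By \eqref{rep}, Jensen's inequality and \eqref{polar}, we have $\Psi(w-w^{(i)})\le cI_{\Sigma_i}h+2|r_i|$ on $\Omega$. Apply Lemma \ref{lem:cones}.
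\end{proof}

\section{Best constants: The part map term}\label{sec:a}
\subsection{The case $(p,n)=(1,2)$}
Write $\theta=\hat\xi$ and $\theta^\perp=(-\theta_2,\theta_1)$. Let $H$ be a continuous even map from $\mathbb S^1$ to the real symmetric $m\times m$ matrices. If $\F\mu/|\xi|\in L^2$, put
\[
E_H(\mu)=\int\langle H(\theta)\F\mu,\F\mu\rangle\,|\xi|^{-2}\,d\xi .
\]

\begin{lemma}\label{lem:kernel}
If $\int_{\mathbb S^1}H=0$ and $\mu\in C_c^\infty(\R^2;\R^m)$ has integral zero, then
\[
E_H(\mu)=\iint\langle k(x-y)\mu(x),\mu(y)\rangle\,dx\,dy,\qquad k(z)=-\frac1{4\pi^2}\int_{\mathbb S^1}H(\theta)\log|\theta\cdot\hat z|\,d\theta .
\]
In particular, $|E_H(\mu)|\le c\max|H|\,\norm{\mu}_1^2$.
\end{lemma}
\begin{proof}
We have $4\pi^2\langle H\F\mu,\F\mu\rangle=\iint\langle H\mu(x),\mu(y)\rangle\big(\cos(\xi\cdot(x-y))-\cos|\xi|\big)\,dx\,dy$. Moreover,
\[
\int_0^R\frac{\cos(rs)-\cos r}r\,dr=\int_{R|s|}^R\frac{1-\cos r}r\,dr
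\]
is bounded by $2|\log|s||$ and tends to $-\log|s|$ as $R\to\infty$. Use polar coordinates and dominated convergence. The term $\log|x-y|$ drops out because $H$ has mean zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a}(b)]
Let $\lambda=\min_{|v|=|\theta|=1}|\A[v\otimes\theta]|$. By Plancherel's theorem, $1/\lambda=K_2(\R^2)\le K_2(\mathbb H)$. Admissible pairs also satisfy $a\ge K_2(\R^2)$. We may therefore assume that $\lambda>0$ and $a\ge1/\lambda$.

For $t>1/\lambda$ let $W_t(X)=t^2|\A[X]|^2-|X|^2$, and define symmetric matrices by
\[
\langle H_t(\theta)\beta,\beta\rangle=\min_vW_t(v\otimes\theta+\beta\otimes\theta^\perp),\qquad L_t=\frac1{2\pi}\int_{\mathbb S^1}H_t .
\]
Since $W_t(v\otimes\theta)\ge(t^2\lambda^2-1)|v|^2$, the minimiser $v$ is unique. It is linear in $\beta$, and smooth and even in $\theta$. The same bound gives
\begin{equation}\label{Hbound}
|H_t|\le\frac c{t-a}\qquad\text{for }a<t\le2a .
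\end{equation}
If $P\in L^2$ and $\F P=v\otimes\theta+\beta\otimes\theta^\perp$, then $\F\Curl P=\mathrm i|\xi|\beta$. Hence
\begin{equation}\label{energy}
\int W_t(P)\ge E_{H_t}(\Curl P).
\end{equation}
For each $\mu$ with $\F\mu/|\xi|\in L^2$, the minimising $v$ defines a real field $P_\mu\in L^2$ with $\Curl P_\mu=\mu$ and with equality in \eqref{energy}.

\emph{Step 1: $L_t\ge0$ if and only if $t\ge K_2(\mathbb H)$.} Let $\mu=g'(x_1)\delta_0(x_2)$ with $g\in C_c^\infty(\R;\R^m)$. Since $\int_\R H_t(\theta)|\xi|^{-2}\,d\xi_2=\pi L_t/|\xi_1|$,
\begin{equation}\label{lineenergy}
E_{H_t}(\mu)=\frac12\int_\R|\xi_1|\langle L_t\F g,\F g\rangle\,d\xi_1 .
\end{equation}
The curl of $\one_{\mathbb H}Du$ has this form, with $g=-u(\cdot,0)$. So $L_t\ge0$ and \eqref{energy} imply $\int_{\mathbb H}W_t(Du)\ge0$ for all test maps $u$, that is, $t\ge K_2(\mathbb H)$.

Conversely, let $t\ge K_2(\mathbb H)$, and note that $K_2(-\mathbb H)=K_2(\mathbb H)$. For $\mu$ as above, $P_\mu$ is a gradient on each of $\pm\mathbb H$. By reflection of the potential, it is an $L^2(\pm\mathbb H)$-limit of gradients of test maps on $\R^2$. Hence $E_{H_t}(\mu)=\int W_t(P_\mu)\ge0$. Taking for $g$ a scalar function times a fixed vector, we obtain $L_t\ge0$ from \eqref{lineenergy}.

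\emph{Step 2: necessity.} Let $(a,b)$ be admissible and $t>a$. By Young's inequality, $\int W_t(P)\ge-c\norm{\Curl P}_1^2$. Let $\beta\in\R^m$ and $\F\mu_\eps=(e^{-\eps|\xi|^2}-e^{-|\xi|^2})\beta$. Then $\norm{\mu_\eps}_1$ is bounded, and the choice $P=P_{\mu_\eps}$ shows that
\[
2\pi\langle L_t\beta,\beta\rangle\int_0^\infty(e^{-\eps r^2}-e^{-r^2})^2\,\frac{dr}r
\]
is bounded below. The integral diverges as $\eps\to0$, so $L_t\ge0$. By Step 1, $t\ge K_2(\mathbb H)$ for all $t>a$.

\emph{Step 3: sufficiency.} Let $a\ge K_2(\mathbb H)$ and $P\in C_c^\infty$. Put $x=\norm{\A[P]}_2$ and $y=\norm{\Curl P}_1$. For $a<t\le2a$, Step 1 gives $E_{H_t}\ge E_{H_t-L_t}$. By \eqref{energy}, Lemma \ref{lem:kernel} and \eqref{Hbound},
\[
\norm{P}_2^2\le t^2x^2+\frac{c\,y^2}{t-a}.
\]
Take $t=a(1+y/x)$ if $0<y\le x$, take $t=2a$ if $y>x$, and let $t\downarrow a$ if $y=0$. In each case $\norm{P}_2\le ax+by$, with $b$ independent of $P$.
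\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a}(c)]
Here $1/\lambda=\sqrt2$. In the basis $(\theta,\theta^\perp)$ the minimisation gives
\[
H_t=\operatorname{diag}\Big(-\frac{2(t^2-1)}{t^2-2},\;t^2-1\Big),\qquad\text{so}\qquad L_t=\frac{(t^2-1)(t^2-4)}{2(t^2-2)}\,\mathrm{Id}.
\]
Thus $K_2(\mathbb H)=2$, and $a\ge2$ is necessary. Testing with $\one_{B_1}$ times a skew-symmetric matrix gives $b\ge(2\pi)^{-1/2}$.

For $H=\theta\otimes\theta-\theta^\perp\otimes\theta^\perp$ the kernel in Lemma \ref{lem:kernel} is $-H(\hat z)/(4\pi)$, because $\int_0^{2\pi}\cos(2s)\log|\cos s|\,ds=\pi$. If $\pi_{ij}$ are the entries of $\F P$ in the basis $(\theta,\theta^\perp)$, we obtain Maz'ya's inequality $\norm{\pi_{12}}_2^2\le\norm{\pi_{22}}_2^2+\frac1{4\pi}\norm{\Curl P}_1^2$. Therefore
\[
\norm{\skw P}_2\le\sqrt2\norm{\pi_{12}}_2+\tfrac1{\sqrt2}\norm{\pi_{12}+\pi_{21}}_2\le\sqrt3\norm{\sym P}_2+\tfrac1{\sqrt{2\pi}}\norm{\Curl P}_1 .
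\]
As $\norm{P}_2^2=\norm{\sym P}_2^2+\norm{\skw P}_2^2$, the pair $(2,(2\pi)^{-1/2})$ is admissible.
\end{proof}

\subsection{The case $(p,n)\ne(1,2)$}
Necessity in Theorem \ref{thm:a}(a) follows by inserting gradients. Conversely, by \cite[Sec.~5]{GLN} the Helmholtz decomposition $P=Du+P_{\Div}$ satisfies $\norm{P_{\Div}}_q\le c\norm{\Curl P}_p$. The field $Du$ is an $L^q$-limit of gradients of test maps. Hence
\[
\norm{P}_q\le K_q(\R^n)\norm{\A[P-P_{\Div}]}_q+\norm{P_{\Div}}_q\le K_q(\R^n)\norm{\A[P]}_q+c\norm{\Curl P}_p .
\]
This completes the proof of Theorem \ref{thm:a}.

\section{Sharp Bourgain-Brezis estimates: The case $p=1$}\label{sec:one}
\subsection{Reduction to almost extremal fields}\label{sec:red}
This subsection applies to all $1\le p<n$. Put $U=\one_{B_1}$ if $p=1$. If $p>1$, let $U$ be the positive multiple of $(1+|x|^{p'})^{-(n-p)/p}$ that solves $-\Delta_pU=U^{q-1}$. Up to multiples, translations and dilations, $U$ is the only extremal of the scalar Sobolev inequality; see \cite{CNV} and the references there.

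Consider $\A(w,G)=G$ and $\B(w,G)=Dw-\Div G$. An admissible pair exists. For $p>1$ this follows from \eqref{split} and fractional integration. For $p=1$ it follows from Lemma \ref{lem:dir} with $\Psi=|\cdot|$, $h=|\mu|$ and $R=\infty$. Since $|D|w||\le|Dw|$, Lemma \ref{lem:cc} gives $b_*=S_{n,p}$.

Suppose that \eqref{BB} fails for every $c$. Then there are $w_j$, $G_j$ and $\mu_j=Dw_j-\Div G_j$ with
\begin{equation}\label{fail}
\norm{w_j}_q>S_{n,p}\norm{\mu_j}_p+j\norm{G_j}_q .
\end{equation}
This condition is invariant under multiples, translations, dilations and orthogonal maps of $\R^d$. By Lemma \ref{lem:cc} we may assume that $w_j\to w\ne0$ in $L^q$ with $S_{n,p}\norm{Dw}_p\le\norm{w}_q$. Then $|w|$ is a scalar extremal and $|Dw|=|D|w||$, so $w$ has constant direction. We may therefore assume that
\begin{equation}\label{near}
w_j\to eU\ \text{ in }L^q,\qquad|e|=1,\qquad\norm{w_j}_q=\norm{U}_q .
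\end{equation}
It remains to show that \eqref{fail} and \eqref{near} are incompatible.

\subsection{A Lipschitz calibration}
For the rest of this section let $p=1$, so that $q-1=q/n\le1$. The Brenier map is too rough to be tested against $\Div G_j$, and we use the following substitute. Let $\varphi_0(x)=\frac12|x|^2$ on $B_1$ and $\varphi_0(x)=|x|-\frac12$ elsewhere.

\begin{lemma}\label{lem:cal}
There are convex functions $u_j\in C^{1,1}(\R^n)$ such that $\nabla u_j\to\nabla\varphi_0$ locally uniformly and, almost everywhere,
\[
|\nabla u_j|\le1,\qquad0\le D^2u_j\le2n\,\mathrm{Id},\qquad\Delta u_j\ge n\min\{2,|w_j|^{q-1}\}.
\]
\end{lemma}
\begin{proof}
By \textsc{Brenier} \cite{Br} there is a convex $\varphi_j$ whose gradient pushes $|w_j|^q\,dx$ forward to $\one_{B_1}\,dx$. Passing to the supremum of its affine minorants with slope in $\overline{B_1}$, we may take $\varphi_j$ to be $1$-Lipschitz on $\R^n$. We normalise $\varphi_j(0)=0$. By \textsc{McCann} \cite[Sec.~4]{Mc}, its Alexandrov Hessian satisfies $\det D^2\varphi_j=|w_j|^q$ a.e.\ on $\{w_j\ne0\}$.

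Along a locally uniformly convergent subsequence the gradients converge a.e. By \eqref{near}, the gradient of the limit pushes $\one_{B_1}\,dx$ to itself. By uniqueness in Brenier's theorem, the limit equals $\varphi_0$ on $B_1$. Being convex and $1$-Lipschitz, it equals $\varphi_0$ everywhere. Thus $\varphi_j\to\varphi_0$ locally uniformly.

Let $u_j$ be the least function $u\ge\varphi_j$ for which $n|x|^2-u$ is convex. In other words, $g_j=n|x|^2-u_j$ is the convex envelope of $n|x|^2-\varphi_j$. For each $z$, the functions $u_j(\cdot+z)+|z|$ and $\frac12(u_j(\cdot+z)+u_j(\cdot-z))$ are competitors. Hence $u_j$ is $1$-Lipschitz and convex, and $0\le D^2u_j\le2n\,\mathrm{Id}$.

At a.e.\ point of $\{u_j=\varphi_j\}$ we have $D^2u_j\ge D^2\varphi_j$. There the arithmetic-geometric mean inequality gives $\Delta u_j\ge n|w_j|^{q/n}$. At a point of $\{u_j>\varphi_j\}$ where $g_j$ is twice differentiable, $D^2g_j$ is singular. Otherwise the tangent plane of $g_j$ could be raised slightly and still lie below $n|x|^2-\varphi_j$. So $D^2u_j$ has the eigenvalue $2n$ there, and $\Delta u_j\ge2n$.

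Finally, fix $x_0$ and $\delta>0$. For large $j$, the function $\varphi_0(x_0)+\delta+\nabla\varphi_0(x_0)\cdot(x-x_0)+n|x-x_0|^2$ is a competitor. Hence $u_j\to\varphi_0$ pointwise. The gradients are uniformly Lipschitz, so they converge locally uniformly.
\end{proof}

\subsection{Proof of \eqref{BB} for $p=1$}
Fix a probability density $\rho_0\in C_c^\infty(B_{1/2})$. Then $\bar w_j=\int w_j\rho_0\to e$. After rotations of $\R^d$ that tend to the identity, $\bar w_j$ is a positive multiple of $e$. Fix $0<\eps\le\frac1{12}$, take $j$ large, and drop the index $j$. Constants $c$ are independent of $\eps$ and $j$, constants $c_\eps$ are independent of $j$, and $o(1)$ refers to $j\to\infty$ with $\eps$ fixed.

\emph{Step 1: the test field.} Let $\tau$ be the continuous function that equals $\min\{r,1\}$ on $[0,1+2\eps]$, a multiple of $r^{-1/2}$ on $[1+2\eps,1+3\eps]$, and a multiple of $r^{1-n}$ beyond. Put $T_0=\tau(|x|)\hat x$. Then $\dv T_0\ge\frac14$ for $1<|x|<1+3\eps$, and $\dv T_0=0$ for $|x|>1+3\eps$. Let $\chi$ equal $1$ on $B_{1+\eps}$, equal $0$ outside $B_{1+2\eps}$, and be affine in $|x|$ in between. Define
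\[
T=\chi\nabla u+(1-\chi)T_0 .
\]
For large $j$ we have $|\nabla u-T_0|\le\eps$ on $B_{1+2\eps}$. Hence
\[
|T|\le1,\qquad|T-T_0|\le\eps,\qquad\norm{DT}_\infty+\norm{DT}_n\le c .
\]
Where $\nabla\chi\ne0$ we have $T_0=\hat x$, and so $\nabla\chi\cdot(\nabla u-T_0)\ge0$. Therefore $\dv T\ge\chi\Delta u+\frac14(1-\chi)$ on $B_{1+3\eps}$, and $\dv T=0$ elsewhere. With $\kappa=(4n)^{1-n}$, it follows that $\dv T\ge0$ and
\begin{equation}\label{divT}
\dv T\ge n|w|^{q-1}\qquad\text{a.e.\ outside }F,
\end{equation}
where
\[
F=\{|x|<1+\eps,\ |w|>2\}\cup\{1+\eps\le|x|<1+3\eps,\ |w|>\kappa\}\cup\{|x|\ge1+3\eps\}.
\]

\emph{Step 2: the excess.} Put
\[
\ex=|\mu|+e\cdot\mu T\ge(1-|T|)|\mu|,\qquad\E=\norm{\ex}_1+\norm{G}_q,\qquad\psi(v)=|v|-e\cdot v\ge0 .
\]
We claim that, for every unit vector $k\in\R^n$,
\begin{equation}\label{point}
|\mu(y)k|+e\cdot\mu(y)k\le8\,\ex(y)\qquad\text{if }|y|\le\tfrac13\text{ or }\hat y\cdot k\ge\tfrac12 .
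\end{equation}
If $|y|\le\frac13$, then $|T|\le\frac12$. If $\hat y\cdot k\ge\frac12$ and $|T|>\frac12$, then $T\cdot k\ge\frac12(\frac12-\eps)-\eps\ge\frac18$. So in all cases $|T|\le\frac12$ or $T\cdot k\ge\frac18$, and every unit vector $v\in\R^d$ satisfies
\[
\big|e\otimes T-\tfrac18(v+e)\otimes k\big|^2=|T|^2-\tfrac14(1+v\cdot e)\big(T\cdot k-\tfrac18\big)\le1 .
\]
Pairing this matrix with $\mu$ gives $(v+e)\cdot\mu k\le8\ex$, which proves \eqref{point}.

By \eqref{cone} and \eqref{point}, Lemma \ref{lem:dir} applies with $\Omega=Z=C_\nu$, $R=\infty$, $\Psi=\psi$ and $h=8\ex$. Summing over finitely many cones gives, with $c$ independent of $\eps$,
\begin{equation}\label{psi}
\norm{\psi(w)}_q\le c\,\E .
\end{equation}

\emph{Step 3: the set $F$.} Outside $B_{1+3\eps}$ we have $|T|\le\tau(1+3\eps)<1$, and thus $|\mu|\le c_\eps\ex$. Apply Lemma \ref{lem:dir} with $\Omega=C_\nu\setminus B_{1+3\eps}$, $Z=C_\nu$, $R=\infty$ and $\Psi=|\cdot|$. This gives $\norm{w}_{L^q(\R^n\setminus B_{1+3\eps})}\le c_\eps\E$.

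For the other two parts of $F$ we integrate inwards. Let $x_0=|x_0|\nu\in\overline{B_2}$ with $|\nu|=1$, and take
\[
\Omega=B_{\eps/3}(x_0),\qquad Z=B_{\eps/6}(-\tfrac\eps3\nu),\qquad R=1,\qquad\Psi(v)=e\cdot v .
\]
All points $y=x+sz$ lie in $B_\eps(x_0)$, and $k=-\hat z\in C_\nu$. If $|x_0|\le\frac14$, then $|y|\le\frac13$. Otherwise $y\in C_\nu$. So \eqref{point} gives $\Psi(-\mu(y)\hat z)=e\cdot\mu(y)k\le4\ex(y)$, and Lemma \ref{lem:dir} applies. By \eqref{near}, the averages satisfy $e\cdot w^{(i)}\le1+o(1)$ uniformly on $\Omega$, and $e\cdot w^{(i)}\le o(1)$ if $|x_0|\ge1+\eps$. Finite coverings by such balls $\Omega$ yield, for large $j$,
\[
\norm{(e\cdot w-\tfrac32)_+}_{L^q(B_2)}+\norm{(e\cdot w-\tfrac\kappa2)_+}_{L^q(B_2\setminus B_{1+\eps})}\le c_\eps\E .
\]
As $|w|=e\cdot w+\psi(w)$, these bounds and \eqref{psi} give $\norm{w}_{L^q(F)}\le c_\eps\E$. On $F$ we also have $|w|\le2|w-eU|$, so $\norm{w}_{L^q(F)}=o(1)$. Since $q>1$,
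\begin{equation}\label{bad}
\int_F|w|^q\le o(1)\,\E .
\end{equation}

\emph{Step 4: the interior.} On $B_{1-2\eps}$ we have $|T|\le1-\eps$, and thus $|\mu|\le\ex/\eps$. Apply Lemma \ref{lem:dir} with $\Omega=B_{1-3\eps}$, $Z=B_\eps$, $R=1$ and $\Psi=|\cdot|$. We obtain $\norm{\min_i|w-w^{(i)}|}_{L^q(\Omega)}\le c_\eps\E$.

Let $w^{(0)}$ be the analogous average with respect to $\rho_0$, so that $w^{(0)}(0)=\bar w$. Inserting $Dw=\mu+\Div G$ and integrating by parts gives $|Dw^{(i)}|\le c_\eps\E$ on $\Omega$ for $i=1,2$, and on $B_\eps$ for $i=0$. Since $\int w^{(i)}\rho_0=\int w^{(0)}\rho_i$, it follows that $|w^{(i)}-\bar w|\le c_\eps\E$ on $\Omega$ for $i=1,2$. Hence $\norm{w-\bar w}_{L^q(\Omega)}\le c_\eps\E$. This norm is also $o(1)$.

The function $\psi$ is Lipschitz, is smooth near $e$, and vanishes with its gradient at $\bar w$. As $1<q\le2$, this gives $\psi(v)\le c|v-\bar w|^q$. Therefore $\int_\Omega\psi(w)\le o(1)\E$. On the shell $B_{1+3\eps}\setminus\Omega$ we use H\"older's inequality and \eqref{psi}. Altogether,
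\begin{equation}\label{psione}
\int_{B_{1+3\eps}}\psi(w)\le\big(c\,\eps^{1/n}+o(1)\big)\E .
\end{equation}

\emph{Step 5: conclusion.} We have $\norm{\mu}_1-\norm{\ex}_1=-\int e\cdot\mu T$. Integrate by parts and use \eqref{divT}, \eqref{bad} and \eqref{psione}:
\begin{align*}
\norm{\mu}_1-\norm{\ex}_1+c\norm{G}_q&\ge\int\big(|w|-\psi(w)\big)\dv T\\
&\ge n\int_{\R^n\setminus F}|w|^q-c\int_{B_{1+3\eps}}\psi(w)\ge n\omega_n-\big(c\,\eps^{1/n}+o(1)\big)\E .
\end{align*}
Choose $\eps$ with $c\,\eps^{1/n}\le\frac12$. For large $j$ the excess is absorbed, and $n\omega_n\le\norm{\mu}_1+c\norm{G}_q$. Since $\norm{w}_q=S_{n,1}\,n\omega_n$, this contradicts \eqref{fail}.\qed

\section{Sharp Bourgain-Brezis estimates: The case $1<p<n$}\label{sec:p}
\subsection{The linearised problem}
Let $\mathcal H$ be the closure of the $C_c^1$-functions that are constant near $0$, in the norm with square $\int|\nabla U|^{p-2}|\nabla f|^2+U^{q-2}f^2$. Orthogonality refers to $L^2(U^{q-2}dx)$.

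\begin{lemma}\label{lem:gap}
Let $0\ne f\in\mathcal H$.
\begin{enumerate}
\item[(a)] If $f$ is orthogonal to $U$, $x\cdot\nabla U$ and $\partial_1U,\dots,\partial_nU$, then
\[
\int|\nabla U|^{p-2}\big(|\nabla f|^2+(p-2)(\hat x\cdot\nabla f)^2\big)>(q-1)\int U^{q-2}f^2 .
\]
\item[(b)] If $f$ is orthogonal to $U$, then $\int|\nabla U|^{p-2}|\nabla f|^2>\int U^{q-2}f^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is contained in \cite[Prop.~3.6]{FZ}. For (b), testing $-\Delta_pU=U^{q-1}$ with $f^2/U$ gives
\[
\int|\nabla U|^{p-2}|\nabla f|^2-\int U^{q-2}f^2\ge\int|\nabla U|^{p-2}U^2|\nabla(f/U)|^2,
\]
first for the generating functions and then, by Fatou's lemma, on $\mathcal H$. The right-hand side vanishes only for multiples of $U$.
\end{proof}

Write $\langle x\rangle=1+|x|$ and $\gamma=\frac{n-p}{p-1}$. The field $Y=-|\nabla U|^{p-2}\nabla U$ is a multiple of $x(1+|x|^{p'})^{-n/p'}$, and
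\[
U\asymp\langle x\rangle^{-\gamma},\qquad\dv Y=U^{q-1}\asymp\langle x\rangle^{-n-p'},\qquad|\nabla U|^{p-1}\asymp|x|\langle x\rangle^{-n},\qquad DY\in L^{q'}.
\]
Define $\vartheta=|\nabla U|\langle x\rangle/|x|$ and $\I h(x)=\int_{\{|y|\ge|x|\}}h(y)|x-y|^{1-n}\,dy$. Then
\begin{equation}\label{weights}
\vartheta|\nabla U|^{p-2}\asymp\langle x\rangle^{1-n},\qquad\I\vartheta\le cU,\qquad\int U^{q-1}\I h\le c\int|\nabla U|^{p-1}h\quad\text{for }h\ge0 .
\end{equation}
The second bound holds since $\vartheta\asymp|x|^{-\gamma-1}$ at infinity and $\vartheta\asymp|x|^{p'-2}$ near $0$, with $p'-2>-1$. The third holds since $\int_{\{|x|\le|y|\}}U(x)^{q-1}|x-y|^{1-n}\,dx\le c|y|\langle y\rangle^{-n}$.

We call a bounded subset of $L^1(\R^n)$ \emph{equi-integrable} if its integrals are uniformly small on sets of small measure and outside large balls. The functions
\begin{equation}\label{ky}
k_y(x)=U(x)^{q-1}\langle y\rangle^{n-1}|x-y|^{1-n}\one_{\{|x|\le|y|\}},\qquad y\in\R^n,
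\end{equation}
form an equi-integrable family. Indeed, $k_y\le cU^{q-1}$ where $|x-y|\ge\langle x\rangle$. On the rest of its support, $|x-y|\le\langle y\rangle$ and $k_y\le c\langle y\rangle^{-1-p'}|x-y|^{1-n}$, so this part has integral at most $c\langle y\rangle^{-p'}$.

\subsection{Proof of \eqref{BB} for $p>1$}
We start from \eqref{fail} and \eqref{near}.

\emph{Step 1: normalisation.} Maximise $\int(\lambda^{n/q}U(\lambda(x-x_0)))^{q-1}\,v\cdot w_j\,dx$ over $(x_0,\lambda,v)$ in a compact neighbourhood of $(0,1,e)$ in $\R^n\times(0,\infty)\times\mathbb S^{d-1}$. By \eqref{near} and the equality case of H\"older's inequality, the maximisers tend to $(0,1,e)$. Using the symmetries we may assume that they equal $(0,1,e)$. Put $\phi_j=w_j-eU$ and $\zeta_j=\mu_j-e\otimes\nabla U=D\phi_j-\Div G_j$. The first order conditions read
\begin{equation}\label{orth}
\int U^{q-2}Z\,e\cdot\phi_j=0\quad\text{for }Z\in\{\partial_iU,\ \tfrac nqU+x\cdot\nabla U\},\qquad\int U^{q-1}v\cdot\phi_j=0\quad\text{for }v\perp e .
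\end{equation}

For $s>1$ let
\[
\mathcal D_s(\alpha,\beta)=\tfrac1s|\alpha+\beta|^s-\tfrac1s|\alpha|^s-|\alpha|^{s-2}\alpha\cdot\beta\asymp(|\alpha|+|\beta|)^{s-2}|\beta|^2 .
\]
Since $\norm{w_j}_q=\norm{U}_q$, we can define $\eta_j\ge0$ by
\begin{equation}\label{eta}
\eta_j^2=\int\mathcal D_q(eU,\phi_j)=-\int U^{q-1}e\cdot\phi_j\to0 .
\end{equation}
Integration by parts gives $\int e\cdot\zeta_jY\le\eta_j^2+c\norm{G_j}_q$. By \eqref{fail}, we have $\norm{\mu_j}_p^p-\norm{\nabla U}_p^p<-c^{-1}j\norm{G_j}_q$. Hence, for large $j$,
\begin{equation}\label{exc}
\int\mathcal D_p(e\otimes\nabla U,\zeta_j)+\norm{G_j}_q<\eta_j^2 .
\end{equation}
In particular, $\eta_j>0$.

\emph{Step 2: equi-integrability.} Write $\zeta_j=\zeta_j'+\zeta_j''$ with $\zeta_j'=\zeta_j\one_{\{|\zeta_j|\le|\nabla U|\}}$. By \eqref{exc}, $h_j=\eta_j^{-2}|\nabla U|^{p-2}|\zeta_j'|^2$ is bounded in $L^1$, and
\[
\int|\nabla U|^{p-1}|\zeta_j''|\le\int|\zeta_j''|^p\le c\eta_j^2 .
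\]
For $x\in C_\nu$, use \eqref{rep} with $R=\infty$ and $\rho$ supported in $C_\nu$, and subtract the same formula for $eU$, which has no remainder. By \eqref{cone} and \eqref{polar},
\[
|\phi_j|\le f_j+g_j,\qquad f_j=c\,\I|\zeta_j'|,\qquad g_j=c\,\I|\zeta_j''|+|r_j|,\qquad\norm{r_j}_q\le c\eta_j^2 .
\]
By \eqref{weights}, $\int U^{q-1}g_j\le c\eta_j^2$. By fractional integration, $\int g_j^q\le c\eta_j^{2q/p}=o(\eta_j^2)$. For each $\delta>0$ we have $(U+g)^{q-2}g^2\le\delta U^{q-1}g+c_\delta g^q$ for all $g\ge0$. Thus
\[
\int(U+g_j)^{q-2}g_j^2=o(\eta_j^2).
\]
Next, $f_j\le c\,\I\vartheta\le cU$. By the Cauchy-Schwarz inequality and \eqref{weights},
\begin{equation}\label{CS}
f_j^2\le c\,\I\vartheta\;\I(|\zeta_j'|^2/\vartheta)\le c\,\eta_j^2\,U\,\I(\langle\cdot\rangle^{n-1}h_j).
\end{equation}
So $\eta_j^{-2}U^{q-2}f_j^2\le c\int k_y\,h_j(y)\,dy$, and these functions are equi-integrable. The map $t\mapsto(U+t)^{q-2}t^2$ is increasing and doubling, which gives
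\[
\mathcal D_q(eU,\phi_j)\le cU^{q-2}f_j^2+c(U+g_j)^{q-2}g_j^2 .
\]
Therefore the sequence $\eta_j^{-2}\mathcal D_q(eU,\phi_j)$ is equi-integrable. So is $U^{q-1}\phi_j/\eta_j$, by the Cauchy-Schwarz inequality for the part $f_j$ and because $\int U^{q-1}g_j/\eta_j\to0$.

\emph{Step 3: the limit.} For $\chi\in C_c^\infty(\R^n\setminus\{0\})$, Lemma \ref{lem:loc} applies to $\chi\,(\phi_j,G_j)/\eta_j$, with $s=1$ and the operators of Section \ref{sec:red}. Along a subsequence, $\phi_j/\eta_j\to\phi$ and $g_j/\eta_j\to0$ a.e. Put $\phi_e=e\cdot\phi$. Vitali's theorem and \eqref{eta} give
\begin{equation}\label{two}
\int U^{q-2}\big(|\phi|^2+(q-2)\phi_e^2\big)=2 .
\end{equation}
Also $U^{q-1}\phi_j/\eta_j\to U^{q-1}\phi$ in $L^1$. As $|Z|\le cU$, it follows from \eqref{orth} and \eqref{eta} that $\phi_e$ satisfies the orthogonality conditions of Lemma \ref{lem:gap}(a). For $v\perp e$, the function $v\cdot\phi$ satisfies that of Lemma \ref{lem:gap}(b).

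For small $\delta>0$ let $\zeta_j^\delta=\zeta_j\one_{\{|\zeta_j|\le\delta|\nabla U|\}}$. By \eqref{exc}, $\int|\nabla U|^{p-1}|\zeta_j-\zeta_j^\delta|\le c_\delta\eta_j^2$ and $G_j/\eta_j\to0$ in $L^q$. Hence the bounded sequence $\zeta_j^\delta/\eta_j$ converges weakly in $L^2(|\nabla U|^{p-2}dx)$ to $D\phi$, the derivative being taken on $\R^n\setminus\{0\}$. By Taylor's formula,
\[
\mathcal D_p(e\otimes\nabla U,\zeta_j)\ge\tfrac{1-c\delta}2|\nabla U|^{p-2}\big(|\zeta_j^\delta|^2+(p-2)(e\cdot\zeta_j^\delta\hat x)^2\big).
\]
This quadratic form is positive definite. Using \eqref{exc} and weak lower semicontinuity, and then letting $\delta\to0$, we find
\begin{equation}\label{letwo}
\int|\nabla U|^{p-2}\big(|D\phi|^2+(p-2)(\hat x\cdot\nabla\phi_e)^2\big)\le2 .
\end{equation}

\emph{Step 4: the components of $\phi$ belong to $\mathcal H$.} By \eqref{CS} and Fatou's lemma, $\int_{B_{2R}\setminus B_R}|\phi|^2\le cR^{n-\gamma}$ for $R\ge1$. On this annulus $|\nabla U|^{p-2}\asymp R^{\gamma+2-n}$. So the cut-offs $\chi_R\phi$ are bounded in the norm of $\mathcal H$, and they converge weakly to $\phi$ as $R\to\infty$.

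Near the origin, subtract $\chi_r(\phi-\bar\phi_r)$, where $\bar\phi_r$ is the mean over $B_{2r}\setminus B_r$. The result is constant near $0$. Both weights are comparable to constants on this annulus, so Poincar\'e's inequality shows that the correction tends to $0$ in norm as $r\to0$. After mollification we obtain elements of $\mathcal H$. Since $\mathcal H$ is weakly closed, the claim follows.

By \eqref{two}, $\phi\ne0$. Apply Lemma \ref{lem:gap} to the components of $\phi$ in an orthonormal basis containing $e$, and add. The left-hand side of \eqref{letwo} is then strictly larger than that of \eqref{two}, a contradiction.\qed

\section{Best constants: The incompatibility term}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:BB}(b)]
Let $d=1$, and give $L^p\times L^q$ the norm $S_{n,p}\norm{\mu}_p+c\norm{G}_q$. By \eqref{BB}, the functional $(\nabla w-\Div G,G)\mapsto\int fw$ has norm at most $\norm{f}_{q'}$. The Hahn-Banach theorem gives $Y$ and $\Xi$ with $\norm{Y}_{p'}\le S_{n,p}\norm{f}_{q'}$, $\norm{\Xi}_{q'}\le c\norm{f}_{q'}$ and
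\[
\int fw=-\int Y\cdot(\nabla w-\Div G)+\int\langle\Xi,G\rangle .
\]
Taking $G=0$ gives $\dv Y=f$, and taking $w=0$ gives $DY=\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nye}]
Write $P=w+Q$ with $w\in V$ and $Q\perp V$. Then $\Ny[\Curl P]=Dw-\Div G$, where $G$ is a pointwise linear function of $Q$. As $|Q|+|G|\le c|\A[P]|$, the inequality follows from \eqref{BB} with $\R^d\cong V$. The fields $P=uX$, with $u$ scalar and $0\ne X\in V$, show that $S_{n,p}$ is best.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b}]
The identity $b_*=S_p(\A)$ is part of Lemma \ref{lem:cc}.

Let $p=2$. The field $\tilde w=\Gamma*\Curl P$ takes values in $V$. At each frequency, $\F\Curl\tilde w$ is an orthogonal projection of $\F\Curl P$. Hence $\norm{\tilde w}_q\le S_2(\A)\norm{\Curl P}_2$, and \eqref{split} shows that $b_*$ is attained.

If $V=\{0\}$, then $b_*=0$ is attained because $|P|\le c|\A[P]|$. Let $V=\R X$ with $X\neq0$. By ellipticity $X$ has rank at least two, so $M=|X|^2\mathrm{Id}-X^\top X$ is positive definite. For scalar $u$, Lagrange's identity gives $|\Curl(uX)|=|M^{1/2}\nabla u|$. Thus $\Curl(uX)=JM^{1/2}\nabla u$ for a linear isometric embedding $J$.

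Write $P=uX+Q$ with $Q\perp X$. In the variable $y=M^{-1/2}x$ we have $J^*\Curl P=\nabla_yu-\Div_yG$ with $|G|\le c|Q|$. Apply \eqref{BB} in this variable and change back, using $\frac1q-\frac1p=-\frac1n$:
\[
\norm{u}_q\le(\det M)^{-\frac1{2n}}S_{n,p}\norm{\Curl P}_p+c\norm{Q}_q .
\]
As $|Q|\le c|\A[P]|$, the value \eqref{line} belongs to an admissible pair. For $Q=0$ the displayed inequality is the sharp Sobolev inequality in the variable $y$, so this value is $b_*$.
\end{proof}

\begin{remark}
In contrast to Theorem \ref{thm:a}(c), the pair $(a_*,b_*)$ need not be admissible. For $\A=\sym+\delta\skw$ with $0<\delta<1$ we have $b_*=0$, and $(a,0)$ is admissible only if $a\ge1/\delta$. On the other hand $|\A[P]|\ge|\sym P|$, so $a_*$ stays bounded as $\delta\to0$.
\end{remark}

\begin{OQ}
Is $b_*=S_p(\A)$ attained for every part map that has an admissible pair? For $p\ne2$ and $\dim V\ge2$ we have not settled this in general, because our proof needs explicit extremals. In particular, for $\A=\sym$ and $n\ge3$, Example \ref{ex} is sharp when the incompatibility is measured by the Nye tensor. The numerical value of $S_p(\sym)\le\sqrt2S_{n,p}$ for the Euclidean norm of $\Curl P$ is not determined here.
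\end{OQ}

\end{document}
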